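\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$1\times1$ Rush Hour with 45 Fixed Blocks is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $1\times1$ Rush Hour, each car fills one cell and slides along either its row or its column, and a special car must reach the left edge of the board. The puzzle is known to be PSPACE-complete if arbitrarily many cells may hold fixed blocks. We prove that 45 fixed blocks suffice, even on a board with 11 rows and one empty cell. We also prove PSPACE-completeness with no fixed blocks at all, on a board with 27 rows where 30 cars have length 3 and all others are $1\times1$. The reduction is from Nondeterministic Constraint Logic, through a puzzle about packings of trominoes. Thus a constant number of exceptional pieces makes $1\times1$ Rush Hour hard. The case of no exceptional pieces remains open.
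\end{abstract}

\section{Introduction}

\emph{Rush Hour} is a sliding block puzzle in which each block, or \emph{car}, is confined to one row or one column. The player must bring a special car to the edge of a crowded board. The commercial puzzle has cars of lengths 2 and 3, and the complexity of its generalizations has been studied for progressively smaller cars.

Flake and Baum \cite{FB} proved PSPACE-completeness for lengths 2 and 3. Hearn and Demaine \cite{HD} gave a shorter proof using Nondeterministic Constraint Logic (NCL), and Tromp and Cilibrasi \cite{TC} showed that length 2 is enough. Van der Zanden \cite{vdZ}, building on work of Wrochna \cite{W}, showed that ordinary Rush Hour stays hard when one side of the board is bounded by a constant. In all of these reductions, the number of cars longer than one cell grows with the instance.

The case of $1\times1$ cars was left open in \cite{HD,TC}. Tromp and Cilibrasi also asked about a variant with immovable \emph{fixed blocks}. In 2020, Brunner, Chung, Demaine, Hendrickson, Hesterberg, Suhl, and Zeff \cite{B} proved this variant PSPACE-complete, adapting the proof of De Biasi and Ophelders \cite{DBO} for Subway Shuffle. Their reduction draws a planar network of gadgets and surrounds its wires with fixed blocks, so every gadget costs further fixed blocks. We know of no hardness result in which their number is bounded.

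In this paper, we show that the number of fixed blocks need not depend on the instance. With 45 of them, 11 rows, and one empty cell, $1\times1$ Rush Hour is PSPACE-complete (Theorem~\ref{thm:main}). The fixed blocks can also be traded for 30 cars of length 3 (Theorem~\ref{thm:long}). Appending rows of horizontal cars gives both results for square boards. We do not settle the original problem, which allows neither fixed blocks nor longer cars.

Our reduction stores the whole instance in a two-row \emph{belt}, which contains no fixed blocks. The player can shift the contents of the belt past one mechanism of fixed shape. The mechanism applies a single rewriting rule, alternately forward and backward. As in \cite{B}, the empty cell operates a gadget by entering a cycle, going around it, and leaving where it entered; such loops were already observed in \cite{TC}.

Section~\ref{sec:basics} defines the problems. In Section~\ref{sec:tromino}, we prove hardness of Tromino Shuffle, a puzzle simple enough to be expressed by one rewriting rule. It is a special case of token jumping for independent sets \cite{KMM}, and the proof adapts the sliding-token gadgets of \cite{HD}. Section~\ref{sec:main} builds the belt and the mechanism, and Section~\ref{sec:long} removes the fixed blocks. Section~\ref{sec:open} lists open problems.

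\section{Basics}\label{sec:basics}

\begin{definition}
An instance of \emph{Rush Hour} is a rectangular board holding disjoint \emph{cars} and \emph{fixed blocks}. A fixed block fills one cell and never moves. A car is \emph{horizontal} or \emph{vertical}, and fills consecutive cells of a row or a column, respectively. A move slides a car one step in its direction into an empty cell. The goal is to bring a special horizontal car to the first column. In \emph{$1\times1$ Rush Hour}, every car fills one cell.
\end{definition}

Our boards have one empty cell, called the \emph{bubble} as in \cite{B}, and we describe moves by following it. The bubble can step into a neighboring cell exactly when the car there is aligned with the step. That car then occupies the cell the bubble has left. Every move can be undone.

\begin{definition}
A \emph{constraint graph} is a cubic graph with edge weights 1 and 2, in which each vertex is an AND vertex (weights $1,1,2$) or an OR vertex (weights $2,2,2$). An orientation is \emph{legal} if every vertex has incoming weight at least 2. In \emph{NCL}, we are given a legal orientation and a target edge. A move reverses one edge and must keep the orientation legal. The goal is to reverse the target edge.
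\end{definition}

We use the theorem of Hearn and Demaine \cite{HD} that NCL is PSPACE-complete on simple planar constraint graphs.

\begin{definition}
The \emph{tile} at $p\in\mathbb Z^2$ is the set of three \emph{points} $\{p,\ p+(1,0),\ p+(0,1)\}$. A \emph{packing} is a set of disjoint tiles. In \emph{Tromino Shuffle}, we are given a finite set $T$ of tiles, with coordinates in unary, and a packing $P\subseteq T$. A move removes a tile from the packing and adds a tile of $T$, and must produce a packing. The goal is to add the \emph{first tile} of $T$, which is the tile whose position $(x,y)$ has the least $y$ and, subject to that, the least $x$.
\end{definition}

\begin{lemma}\label{lem:pspace}
Rush Hour and Tromino Shuffle are in PSPACE.
\end{lemma}

\begin{proof}
A configuration has polynomial size, so a nondeterministic algorithm can play either puzzle in polynomial space. Savitch's theorem \cite{S} removes the nondeterminism.
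\end{proof}

\section{Tromino Shuffle is PSPACE-complete}\label{sec:tromino}

\begin{theorem}\label{thm:tromino}
Tromino Shuffle is PSPACE-hard, even when no three tiles of $T$ share a point, $P$ is a packing of maximum size, and $P$ omits the first tile.
\end{theorem}

\begin{proof}
Take a connected planar NCL instance whose target edge $e^*=u^*v^*$ points toward $u^*$. We first express it by independent sets in a graph, and then realize that graph by tiles.

\medskip\noindent\textbf{The graph.}
Build a graph $H$ from cliques called \emph{switches}, joined by \emph{conflict edges}.
\begin{itemize}
\item Each edge $e=uv$ gives a switch $\{e_u,e_v\}$. Choosing $e_u$ will allow $e$ to point away from $u$.
\item Each AND vertex $u$, with weight-2 edge $e$ and other edges $f,h$, gives conflict edges $e_uf_u$ and $e_uh_u$.
\item Each OR vertex $u$, with edges $e,f,h$, gives a switch $\{u_e,u_f,u_h\}$ and conflict edges $u_ee_u$, $u_ff_u$, $u_hh_u$.
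\end{itemize}
Then $H$ is planar with maximum degree 3. Let $G$ be any subdivision of $H$ with a positive even number of interior vertices on each edge.

Partition $G$ into \emph{parts}: the subdivided switches, and the interiors of the conflict edges. Call an independent set \emph{tight} if it contains $\lfloor k/2\rfloor$ vertices from each part with $k$ vertices. Each part is a path with an even number of vertices or an odd cycle, so a tight set has maximum size, and every independent set of that size is tight. An edge with $2m$ interior vertices has room for $m$ chosen interior vertices, but for only $m-1$ if both ends are chosen. Hence a tight set contains a vertex of $H$ from every switch, and never contains both ends of a conflict edge.

For the initial set, choose $e_u$ whenever $e$ points away from $u$. At each OR vertex $u$, choose $u_e$ for one incoming edge $e$. No two of these vertices are adjacent in $H$, so they extend to a tight set. A \emph{jump} replaces one vertex of the set by another, keeping the set independent.

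We claim that jumps can bring $e^*_{u^*}$ into the set if and only if the NCL instance is solvable. Suppose first that it is solvable. We keep exactly one vertex of $H$ chosen in each switch. The choice can be moved from $x$ to $y$ within a switch whenever $y$ has no other chosen neighbor in $H$. To do so, first slide the chosen interior vertices on the other edges at $y$ away from $y$. Then slide those on the path from $x$ to $y$ toward $y$, ending with $x$ itself. Now suppose NCL turns $e=uv$ away from $u$. If $u$ is an OR vertex with $u_e$ chosen, move that choice to another incoming edge. Then move the choice from $e_v$ to $e_u$. Legality of the new orientation makes both steps possible.

Conversely, follow a sequence of jumps while maintaining an orientation such that
\begin{equation}\label{eq:inv}
\text{$e_u$ is chosen whenever $e$ points away from $u$.}
\end{equation}
Any such orientation is legal. At an AND vertex, an outgoing weight-2 edge forces both other edges inward. At an OR vertex, a chosen $u_e$ forces $e$ inward. If a jump violates \eqref{eq:inv} by removing $e_u$, the new tight set contains $e_v$, so reversing $e$ restores \eqref{eq:inv}. Once $e^*_{u^*}$ is chosen, we may likewise turn $e^*$ away from $u^*$. This proves the claim.

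Write the subdivided switch of $e^*$ as $a_0,a_1,\dots,a_{2m+1}$, with $a_0=e^*_{u^*}$. A tight set contains exactly one vertex from each pair $\{a_{2i},a_{2i+1}\}$. If it contains some $a_{2i}$, it therefore contains $a_0$. If it omits $a_{2m+1}$, it contains every $a_{2i}$. So the claim also holds with any $a_{2i}$ as the target, and the initial set omits that target.

\medskip\noindent\textbf{The tiles.}
Two distinct tiles meet exactly when their positions differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. Call such positions adjacent. We find a set of positions that induces a suitable $G$.

A plane graph of maximum degree at most 4 has an orthogonal grid drawing of polynomial size with the same embedding, computable in polynomial time \cite{T}. Draw $H$ this way with the switch of $e^*$ on the outer face. After refining the grid, pull a long thin detour of that edge through the outer face and straight down, below the rest of the drawing. Scale the drawing by 20 and take all its lattice points.

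The only unwanted adjacencies occur at a bend or vertex $z$ that has arms going both east and north, or both west and south. To \emph{bump} the east arm at $z$, replace $z+(1,0)$ by the two points $z+(1,-1)$ and $z+(2,-1)$. The arm remains an induced path and gains one vertex. Bumps of the other arms are obtained by exchanging or negating both coordinates. Suppose $z$ has east and north arms. If it has no south arm, bump the east arm. Otherwise it has no west arm, and we bump the north arm. Either way, no unwanted adjacency remains at $z$. The west--south case is symmetric.

We now have an induced subdivision of $H$, whose first point lies at the bottom of the detour. A bump in the middle of a straight segment changes the length of an edge by one. Use such bumps to give each edge an even number of interior vertices. Using both sides of the detour, we can also give the first point an even index.

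Let $T$ consist of the tiles at these points. Packings are independent sets of $G$, and moves are jumps. Since $G$ has no triangles, no three tiles share a point.
\end{proof}

\section{$1\times1$ Rush Hour with 45 Fixed Blocks is PSPACE-complete}\label{sec:main}

\begin{theorem}\label{thm:main}
$1\times1$ Rush Hour is PSPACE-complete on boards with 11 rows, one empty cell, and 45 fixed blocks.
\end{theorem}

We reduce from the instances $(T,P)$ of Theorem~\ref{thm:tromino}. We first describe the board, then determine everything the bubble can do on it.

\subsection*{The board}

Translate $T$ so that its first tile is at the origin. Choose $W\ge2$ larger than the difference between any two $x$-coordinates of points of tiles, and put $\pi(x,y)=x+Wy$. On the points of tiles, $\pi$ is injective, and it is positive except at the origin. The tile at $p$ has values $\pi(p)$, $\pi(p)+1$, and $\pi(p)+W$. Set
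\begin{gather*}
N=90\max\pi+200,\qquad w=3N,\qquad g=4N-10,\\
j_1=g+5,\quad j_2=j_1+90,\quad j_3=j_1+90W,\quad j_4=j_3+30,\qquad q_i=j_i-2.
\end{gather*}
For a set $C$ of points of tiles, the \emph{code} of $C$ consists of the following integers:
\begin{itemize}
\item for each point $c$ of a tile, the number $w+1+90\pi(c)$, reduced by 1 if $c\in C$;
\item for each tile of $T$, at position $p$, the \emph{marker} $w+31+90(\pi(p)+W)$.
\end{itemize}
These integers lie between $w$ and $g-100$, and any two differ by at least 30.

The board has $9N$ columns. We write $(r,x)$ for the cell in row $r$ and column $x$, counting rows from the top.

The first and last $2N$ columns of rows 1--5 are the two \emph{reservoirs}. Let $\mathsf a$, $\mathsf b$, $\mathsf c$ be columns of five cars whose horizontal cars lie in rows $\{2,5\}$, $\{1,5\}$, $\{1,2\}$, respectively. For $0\le k\le N$, let $R_k$ be the block with column sequence
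\[
\mathsf a^{N-k}\,(\mathsf{ab})^k\,\mathsf c^{N-k}.
\]
The right reservoir starts as $R_0$, and the left one as the mirror image of $R_N$.

Between the reservoirs, row 1 holds vertical cars and rows 2 and 3 hold horizontal cars, except that $(3,2N+1)$ and $(3,7N)$ are fixed blocks. The reservoirs together with rows 1 and 2 form the \emph{roof}.

Rows 4 and 5 between the reservoirs form the \emph{belt}. A horizontal car in row 4 is a \emph{token}. A column of the belt is a \emph{gap}, \emph{ordinary}, or \emph{doubled} according as it holds zero, one, or two horizontal cars. Initially column $g$ is a gap and all others are ordinary. The tokens start in the columns given by the code of the set of points covered by $P$.

\begin{figure}[t]
\centering
\begin{minipage}{0.85\linewidth}
\begin{verbatim}
Columns 1 to g+1:

        1 2 3 ~       w   ~   g
row  6  . . . . # | # | # . # | #
row  7  . - - - - | . | . . . | .
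row  8  # | # . . . # | # . # | #
row  9  | | S - - - V - . . . | -
row 10  | # . . . # | # . . # | #
row 11  o - - - - - - - - - - - .

Columns g+2 to 9N:

          q   j     ~   q   j     ~   q   j     ~   q   j     ~
row  6  # | # | # . . # | # | # . . # | # | # . . # | # | # . .
row  7  - | V - V - - - | V - V - - - | V - V - - - | V - | . .
row  8  | # | # | # . . # | # | # . . # | # | # . . # | # | # .
row  9  H - - - - - - - - - - - - - - - - - - - - - - - . | . .
row 10  | # . . . . . . . . . . . . . . . . . . . . . . # | # .
row 11  | - - - - - - - - - - - - - - - - - - - - - - - - - . .
\end{verbatim}
\end{minipage}
\caption{Rows 6--11. Dashes and bars are horizontal and vertical cars, \texttt{\#} is a fixed block, \texttt{o} is the bubble, and \texttt{S} is the special (horizontal) car. The letters \texttt{H} and \texttt{V} mark gates holding horizontal and vertical cars. A dot is a wall car, horizontal in an even row and vertical in an odd row. Columns headed by a tilde are repeated as often as needed. The columns headed \texttt{q} and \texttt{j} are $q_1,j_1,\dots,q_4,j_4$.}
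\label{fig:board}
\end{figure}

Figure~\ref{fig:board} gives the remaining rows. Its two panels contain 16 and 27 fixed blocks, so the board has 45. The \emph{walls} are the fixed blocks, the dots in the figure, and row 3 between the reservoirs. All other cells are \emph{open}. Each wall car has a wall cell or the boundary at both of its ends. No wall car can be the first of them to move, so none ever moves.

There are ten \emph{gates}: the \emph{exit gate} $(9,w-1)$, the \emph{shift gate} $(5,g)$, the \emph{long gate} $(9,g+2)$, and seven \emph{short gates} in row 7. The \emph{corridor} is the tree consisting of
\begin{itemize}
\item rows 9--11 of column 1, and row 11 up to column $g$;
\item rows 6--11 of column $g$, and row 9 from column $g$ to column $j_4-1$;
\item the gates, and the cells just below the exit gate and the short gates.
\end{itemize}
The other open cells below the belt form ten trees, called \emph{branches}. Each meets the belt in one column, its \emph{port}. The ports are $w-2$, $w$, and $q_1<j_1<\dots<q_4<j_4$. Every gate except the shift gate joins two branches, and hence two ports. The exit gate joins $w-2$ to $w$, the long gate joins $q_1$ to $j_4$, and the short gates join consecutive ports among $q_1,\dots,j_4$.

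\subsection*{Moving the bubble}

\begin{lemma}\label{lem:reservoir}
For $k\ge1$, the bubble can enter $R_k$ from the left in row 5 and leave to the left in row 2, turning it into $R_{k-1}$.
\end{lemma}

\begin{proof}
Go along row 5 to the last $\mathsf b$ column, climb to row 2, and step left. That column becomes $\mathsf c$. Continue left, entering each $\mathsf a$ column in row 2 and each $\mathsf b$ column in row 1. Each column left behind takes the old type of its left neighbor, and the first column remains $\mathsf a$. The result is $\mathsf a^{N-k+1}(\mathsf{ab})^{k-1}\mathsf c^{N-k+1}$.
\end{proof}

\begin{lemma}\label{lem:corridor}
While in the corridor, the bubble can reach any corridor cell, and column $g$ of the belt contains no horizontal car. Apart from a winning step from $(9,1)$ to $(9,2)$, the bubble leaves the corridor only at a gate, and it can return only at that same gate.
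\end{lemma}

\begin{proof}
Initially each corridor car is aligned with the edge of the tree that leads toward the bubble. Steps within the tree preserve this property, so the bubble moves freely and its position determines the state of the corridor. The number of vertical cars in column $g$ is constant, so $(4,g)$ holds a vertical car whenever the bubble is in the corridor. That cell can then be entered only from the shift gate.

Only the gates and $(9,1)$ have open neighbors outside the corridor. Apart from $(4,g)$, these neighbors lie perpendicular to the corridor. So once the bubble has left through one gate, it can enter neither the other gates nor $(9,1)$. When it returns, the rest of the corridor is unchanged. Finally, a step from $(9,1)$ to $(9,2)$ moves the leftmost horizontal car of row 9, which is the special car.
\end{proof}

An \emph{excursion} is the play from leaving the corridor until returning to it.

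Suppose the bubble is at $(5,x)$, and $x'$ is a neighboring belt column such that $x$ and $x'$ do not both hold tokens. The bubble can \emph{advance} to $(5,x')$ unless $x'$ is a gap. If the car at $(5,x')$ is horizontal, it steps there directly. Otherwise it goes up, across, and down, moving the token from $x'$ to $x$. In both cases, exactly one horizontal car passes from $x'$ to $x$.

A \emph{lap} is an excursion of the following kind. It follows a branch from its gate to a port, advances along the belt to the gate's other port, and returns through the other branch. A lap at the shift gate instead advances to one end of the belt, crosses the roof, and advances from the other end back to the gate. We name laps after their gates.

Call a configuration \emph{spread} if the bubble is in the corridor and each token is at least 10 columns from all other tokens and from the reservoirs.

\begin{lemma}\label{lem:lap}
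Outside the roof, an excursion from a spread configuration either changes nothing or has the effect of one lap.
\end{lemma}

\begin{proof}
Follow the excursion until it ends or some token has been displaced by three columns. During this time no two tokens come within two columns of each other, and the bubble passes between belt and roof only at the ends of the belt in row 5. Regard the roof as one cell that can always be entered from these ends. A step followed by its reverse then changes nothing outside the roof. By canceling such pairs, we may replace any initial part of the route by a walk that never retraces its last step.

Suppose such a walk has just advanced from column $x-1$ to $(5,x)$. If it arrived along row 5, stepping left would retrace. If it arrived from above, stepping up would retrace, and the vertical car at $(5,x-1)$ prevents stepping left. Now suppose it arrived along row 5 and steps up. It can continue only by moving a token from a neighboring column. No second token is near, so its next step must be down, which is impossible if that column was doubled. A token in column $x-1$ would be in a doubled column. Thus the walk advances to the right, descends into a branch, or is stuck within two steps. The same holds with left and right exchanged.

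So the walk keeps one direction along the belt. By Lemma~\ref{lem:corridor}, branches not adjacent to its gate are dead ends, and column $g$ is impassable unless the gate is the shift gate. A nonempty walk that returns to its gate is therefore a lap. Every such walk, complete or not, displaces each token by at most one column, or by two if the token crosses column $g$. Hence no token is displaced by three columns, and the argument covers the whole excursion.
\end{proof}

\subsection*{The rewriting rule}

Consider the configurations between excursions, up to the first exit lap. Counting vertical cars in each column shows that $q_i$ is ordinary or a gap, $j_i$ is ordinary or doubled, $g$ is a gap, and every other belt column is ordinary. Moreover, the car at $(7,q_i)$ is horizontal exactly when $q_i$ is a gap, and the car at $(7,j_i)$ is horizontal exactly when $j_i$ is ordinary.

The ports $q_1,\dots,j_4$ divide the belt to the right of $g$ into \emph{sections} $0,\dots,8$. Let $\sigma+z_s$ be the net number of horizontal belt cars that have crossed section $s$ from left to right, where $\sigma$ is chosen so that $z_0=0$. Then $\sigma$ is the number of cars missing from row 5 of the left reservoir's original $2N$ horizontal cars, so $0\le\sigma\le2N$. Only shift laps cross sections 0 and 8, so $z_8=0$ as well. The possible contents of the ports give
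\begin{equation}\label{eq:z}
z_{2i-1}-z_{2i-2}\in\{0,1\},\qquad z_{2i-1}-z_{2i}\in\{0,1\}.
\end{equation}
The first difference is 1 when $q_i$ is a gap, and the second is 1 when $j_i$ is doubled. In particular $|z_s|\le4$. A configuration is \emph{at rest} if all $z_s$ are 0, and \emph{primed} if $z_1=\dots=z_7=1$.

The \emph{address} of a token is one more than the number of horizontal cars of rows 4 and 5 in columns to its left. Initially it equals the token's column. An address can change only when its token shares a column with a horizontal car of row 5, and in a lap this happens only at the ports $j_i$. A token in column $j_i$ has address
\begin{equation}\label{eq:address}
j_i-1-\sigma-z_{2i-1}.
\end{equation}
A configuration at rest \emph{encodes} $C$ if its addresses form the code of $C$.

\begin{lemma}\label{lem:types}
Laps from spread configurations behave as follows.
\begin{enumerate}
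\item[(a)] A shift lap occurs only at rest. It changes $\sigma$ by one and preserves all addresses.
\item[(b)] A short lap changes one of $z_1,\dots,z_7$ by one. It requires a token at the port $j_i$ that bounds its section, and it moves no token onto or off any of $j_1,\dots,j_4$.
\item[(c)] A clockwise long lap, which enters the belt at $q_1$, takes a primed configuration to one at rest. It increases the address of the token at $j_4$ by one and preserves all other addresses. A counterclockwise long lap is the reverse of a clockwise one. The two directions alternate, starting with counterclockwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A shift lap passes every $q_i$, so none of them is a gap. By \eqref{eq:z}, the sequence $z_0,\dots,z_8$ is nonincreasing, and hence zero. No column is doubled before, during, or after the lap.

(b) The bubble enters the belt at $j_i$ only if $(5,j_i)$ is vertical, which requires a token above it. It leaves the belt at $j_i$ only if that column is doubled. In both cases the token stays in place, and no other token is close enough to reach $j_i$.

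(c) A clockwise lap decreases each of $z_1,\dots,z_7$ by one, so \eqref{eq:z} forces $z_1=z_7=1$ beforehand. It passes $q_2,q_3,q_4$, so these are not gaps and $z_1\ge\dots\ge z_7$. Thus the configuration is primed. Only $j_4$ is doubled, and its token stays in place, so \eqref{eq:address} gives the change of address. The corner $(7,g+2)$ must be vertical before a clockwise lap and horizontal before a counterclockwise one. Long laps flip this corner, other laps do not change it, and it starts horizontal.
\end{proof}

To \emph{place} a tile of $T$ is to add its three points to $C$, provided none is in $C$. To \emph{lift} a tile is to remove its three points, provided all are in $C$.

\begin{lemma}\label{lem:rule}
Consider play from a configuration at rest that encodes $C$, up to the next configuration at rest or the first exit lap. Between excursions, the configuration stays spread, and tokens to the left of $g$ keep their addresses. The next configuration at rest, if there is one, encodes $C$ or the result of placing or lifting one tile. Over the whole play, lifts and placements alternate, starting with a lift.
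\end{lemma}

\begin{proof}
We argue by induction on the excursions, using Lemma~\ref{lem:lap} to consider only laps. By Lemma~\ref{lem:types}, the play is either one shift lap, or a run of short laps, possibly preceded by a counterclockwise long lap and possibly followed by a clockwise one.

During the short laps, the tokens at the ports $j_i$ stay there and all others keep their addresses. By \eqref{eq:address} and $|z_s|\le4$, no address changes by more than 5 in total. Addresses therefore stay at least 20 apart. At most four columns are doubled, so tokens stay at least 16 columns apart. Since $0\le\sigma\le2N$, they also stay between columns $3N-10$ and $6N+10$. So the configuration remains spread.

If the play ends at rest and has no long lap or has two, \eqref{eq:address} shows that every address is restored.

Suppose it has only the final clockwise lap. The short laps have raised each of $z_1,\dots,z_7$ from 0 to 1, so all four ports $j_i$ hold tokens. The short laps lower these four addresses by one, and the long lap restores the last. With $\alpha=j_1-1-\sigma$, the net effect is
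\begin{equation}\label{eq:rule}
\begin{split}
&(\alpha,\ \alpha+90,\ \alpha+90W,\ \alpha+90W+30)\\
&\qquad\longmapsto(\alpha-1,\ \alpha+89,\ \alpha+90W-1,\ \alpha+90W+30).
\end{split}
\end{equation}
If the play has only the initial counterclockwise lap, reading it backward shows that its effect is the inverse of \eqref{eq:rule}.

After subtracting $w+1$, the elements of a code have residues $-1$, $0$, or $30$ modulo 90, and residue 30 identifies the markers. The last two addresses on either side of \eqref{eq:rule} differ by 30 or 31. Hence the last is the marker of some tile of $T$, at position $p$, and $\alpha=w+1+90\pi(p)$. The other three tokens belong to the points of that tile. So \eqref{eq:rule} places this tile and its inverse lifts it. The alternation follows from Lemma~\ref{lem:types}(c).
\end{proof}

\begin{lemma}\label{lem:complete}
Starting from the initial board, the player can carry out any alternating sequence of lifts and placements that begins with a lift. After each of them, the player can set $\sigma$ to any value in $\{0,\dots,N\}$.
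\end{lemma}

\begin{proof}
Keep the left and right reservoirs in states $R_{N-\sigma}$ (mirrored) and $R_\sigma$. At rest, nothing obstructs a shift lap in the belt. Lemma~\ref{lem:reservoir} and its reverse let the bubble cross the roof by way of row 2. So $\sigma$ can be changed freely between 0 and $N$.

To place the tile at $p$, set $\sigma=N-7-90\pi(p)$. Its three tokens and its marker then occupy $j_1,j_2,j_3,j_4$. Make the following short laps, each written as entry port $\to$ exit port:
\[
j_4\to q_4,\quad j_3\to q_3,\quad q_4\to j_3,\quad j_2\to q_2,\quad q_3\to j_2,\quad j_1\to q_1,\quad q_2\to j_1.
\]
A lap $j_i\to q_i$ doubles $j_i$ and makes $q_i$ a gap. A lap $q_{i+1}\to j_i$ finds a gap and a doubled column, and makes both ordinary. In each case the cars at the two ports in row 7 have the required directions. The configuration is now primed, and a clockwise long lap completes the placement. Reversing this sequence performs a lift.
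\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lem:pspace}, and the board can be built in polynomial time.

Suppose the Tromino Shuffle instance is solvable. By Lemma~\ref{lem:complete}, we can simulate its moves until the first tile is placed, and then set $\sigma=0$. The origin is covered, so its token is in column $w$. The bubble can now make an exit lap that enters the belt at $w$, leaves it at $w-2$, and returns through $(7,2)$ and $(9,2)$. This moves the special car to $(9,2)$. The bubble then follows the corridor to $(9,1)$ and steps right, winning.

Conversely, suppose the Rush Hour instance is solvable. By Lemmas~\ref{lem:corridor} and~\ref{lem:lap}, the special car can reach column 1 only after an exit lap. The first exit lap must enter the belt at $w$, because the vertical car at $(9,2)$ blocks the other direction. This requires a token in column $w$. The leftmost token then has address at most $w$, since no column to its left is doubled. By Lemma~\ref{lem:rule}, the most recent configuration at rest encodes a set containing the origin.

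It remains to turn lifts and placements into moves of Tromino Shuffle. Suppose $C$ is the union of a maximum packing $Q$, and the player lifts $t$ and places $t'$. If $t\in Q$, this is a legal move, and the result is again a maximum packing. If $t'=t$, nothing changes.

Otherwise $t\notin Q$ and $t'\ne t$. Since $Q$ is maximum, $t'$ meets $C$. It avoids $C\setminus t$, so it meets $C$ only in the single point of $t\cap t'$. That point lies in a tile of $Q$. This tile is not $t$, and it is not $t'$, whose other points are outside $C$. Then three tiles share a point, a contradiction.

Thus after every placement, $C$ is the union of a reachable packing. The origin lies only in the first tile, so the Tromino Shuffle instance is solvable.
\end{proof}

\section{Rush Hour with 30 Long Cars is PSPACE-complete}\label{sec:long}

The fixed blocks above serve only to keep the bubble from turning into a wall. A longer car can do the same job, provided some cell is covered by all of its possible positions.

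\begin{theorem}\label{thm:long}
Rush Hour without fixed blocks is PSPACE-complete on boards with 27 rows and one empty cell, where 30 cars have length 3 and all other cars are $1\times1$.
\end{theorem}

\begin{proof}
Start with the board of Section~\ref{sec:main}. All fixed blocks lie in rows 3, 6, 8, and 10, and all open cells in these rows hold vertical cars. Call such an open cell a \emph{connector} if it is horizontally adjacent to a wall. The four rows contain $2$, $11$, $12$, and $5$ connectors, for a total of 30. By inspection, each maximal vertical run of open cells through a connector has at most two cells that do not hold vertical cars.

Replace each of the four rows by a \emph{band} of five rows. In the middle row of the band, put a horizontal car wherever the old row had a wall cell. Call these cars \emph{barriers}. Fill the rest of the band with vertical cars.

Consider the middle cell of a band at a connector. Take the maximal vertical segment through it that contains no barrier, and number its cells from the top, so that the middle cell has number $m$. At most two cells of this segment lack a vertical car. As long as the barriers stay put, its $i$th vertical car can therefore occupy only cells $i$, $i+1$, and $i+2$. Vertical cars $m-2$, $m-1$, and $m$ start in consecutive cells of the band. Fuse them into one car of length 3. This car stays within the band and always covers cell $m$.

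Each run of barriers ends at such permanently covered cells or at the boundary. So no barrier can be the first to move, and none ever moves. The vertical wall cars in rows 7, 9, and 11 of the old board lie in full vertical runs that end at barriers or the boundary, and they never move either.

It follows that the bubble moves only vertically inside a band. If it enters a band where the old board had a wall, it must retrace its steps. Where the old board had an open cell, it can cross the band exactly when it could have crossed that cell, with the same effect on the other rows. Thus the two boards are solvable under the same conditions. Membership is Lemma~\ref{lem:pspace}.
\end{proof}

\section{Open Problems}\label{sec:open}

We have reduced the number of exceptional pieces needed for PSPACE-completeness to a constant. The problem of Hearn, Demaine, and Tromp \cite{HD,TC}, with only $1\times1$ cars and no fixed blocks, is still open. Our construction does not extend to it directly. Brunner et al.\ \cite{B} proved that a single bubble on such a board always has a rectangle as its set of reachable cells, whereas we need unreachable walls to keep the gates and ports apart.

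We have no reason to think that the constants 45 and 30 are optimal. Is the puzzle hard with one fixed block, or with one long car? What is the least number of rows for which $1\times1$ Rush Hour with fixed blocks is PSPACE-complete?

\end{document}
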